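# The Convex Gaussian Min-Max Theorem without Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex Gaussian min-max theorem (cGMT) of Thrampoulidis, Oymak and Hassibi controls a Primary Optimization (PO), driven by a Gaussian matrix, through an Auxiliary Optimization (AO), driven by two Gaussian vectors. Its proofs rest on Gordon's comparison inequality. That inequality is usually obtained by smoothing an indicator, differentiating along a path of Gaussian laws and integrating by parts. We prove all three statements of the cGMT with none of these operations, and without assuming any comparison inequality. The comparison comes down to two facts: $pq\le\min(p,q)$ for $p,q\in[0,1]$, and the covariances of independent Gaussian vectors add. As an application, the same argument gives the general form of Gordon's theorem.

## I. Introduction

### A. Motivation

Let $S_x\subset\mathbb R^n$ and $S_y\subset\mathbb R^m$ be nonempty compact sets, and let $\psi:S_x\times S_y\to\mathbb R$ be continuous. For $G\in\mathbb R^{m\times n}$, the *Primary Optimization* is

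$$
\text{(PO)}\qquad \Phi:=\min_{x\in S_x}\max_{y\in S_y}\ \{y^TGx+\psi(x,y)\}.
$$

For example, unit spheres and $\psi=0$ give $\Phi=\min_{\|x\|_2=1}\|Gx\|_2$. Regularized regression problems such as the LASSO take this form once the loss is written as a maximum of affine functions. There the minimizer is the estimation error, so its norm matters as much as the cost.

### B. The Gaussian min-max Theorem (GMT)

Throughout, $G\in\mathbb R^{m\times n}$, $g\in\mathbb R^m$, $h\in\mathbb R^n$ and $\gamma\in\mathbb R$ are independent, with i.i.d. $\mathcal N(0,1)$ entries. The *Auxiliary Optimization* is

$$
\text{(AO)}\qquad \phi:=\min_{x\in S_x}\upsilon(x),\qquad 
\upsilon(x):=\max_{y\in S_y}\ \{\|x\|_2\,g^Ty+\|y\|_2\,h^Tx+\psi(x,y)\}.
$$

Gordon compared it with a perturbation of the (PO),

$$
\tilde\Phi:=\min_{x\in S_x}\max_{y\in S_y}\ \{y^TGx+\gamma\|x\|_2\|y\|_2+\psi(x,y)\}.
$$

**Theorem I.1** (GMT [3], [1]). *For every $c\in\mathbb R$, $\ \mathbb P(\tilde\Phi\le c)\le\mathbb P(\phi\le c)$.*

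This theorem holds the difficulty of the cGMT. We prove it in Section II-C.

### C. Our Contribution

The shortest route to the cGMT that we know in the literature passes through Kahane's inequality [4], [5, Sec. 3.3]. On finite index sets it has five stages:

1. Establish Gaussian integration by parts.
2. Differentiate an expectation along a Gaussian interpolation.
3. Replace the indicator of the min-max event by a smooth function.
4. Determine the signs of that function's mixed second derivatives.
5. Remove the smoothing.

We replace all five by Lemma II.1, whose proof works with the event itself. The idea is this:

> *If two entries in different rows of an array receive the same noise, instead of independent noises, the min-max of the array becomes stochastically larger.*

Adding up such exchanges gives the comparison, up to an extra noise. That noise can be reused, and so can be made as small as we like.

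Section II states and proves the cGMT. Section III derives Gordon's general theorem, and Section IV identifies the ideas taken from earlier work. The Appendix proves two routine facts about limits.

## II. The convex Gaussian min-max Theorem

### A. Some Notation

An *admissible sequence* specifies, for each $n$, a dimension $m=m(n)$ and data $S_x,S_y,\psi$ as in Section I-A. We suppress the dependence on $n$. We write $x_\Phi$ and $x_\phi$ for any measurable choices of minimizers of the (PO) and the (AO), and $\xrightarrow{P}$ for convergence in probability as $n\to\infty$.

For real random variables, $U\le_{st}V$ means that $\mathbb P(U>c)\le\mathbb P(V>c)$ for all $c$. Thus Theorem I.1 says that $\phi\le_{st}\tilde\Phi$.

Let $I,J$ be nonempty finite sets. An *array* is a vector $z\in\mathbb R^{I\times J}$, and its *rows* are indexed by the sets $\{i\}\times J$. The letters $a,b$ denote elements of $I\times J$, and $e_a$ is the coordinate vector at $a$. Put

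$$
M(z):=\min_{i\in I}\max_{j\in J}z_{ij}.
$$

Then $M(z)>c$ exactly when every row contains an entry larger than $c$.

Beyond basic probability we quote one result, and only for the convex case.

**Minimax theorem** [6, Cor. 37.3.2]. *Let $S_x,S_y$ be nonempty, compact and convex. Let $F:S_x\times S_y\to\mathbb R$ be continuous, convex in $x$ and concave in $y$. Then $\min_x\max_yF=\max_y\min_xF$.*

### B. Result

**Theorem II.1** (cGMT [1]). *For every admissible sequence the following hold.*

**(i)** *For all $n$ and all $c\in\mathbb R$,*
$$
\mathbb P(\Phi\le c)\le2\,\mathbb P(\phi\le c).
$$

**(ii)** *Suppose that $S_x,S_y$ are convex and that $\psi$ is convex in $x$ and concave in $y$. Then for all $n$, $\mu\in\mathbb R$ and $t>0$,*
$$
\mathbb P(|\Phi-\mu|\ge t)\le2\,\mathbb P(|\phi-\mu|\ge t).
$$

**(iii)** *Suppose that the assumptions of (ii) hold for all $n$, and let $\|\cdot\|$ be a norm on $\mathbb R^n$. Suppose that there are constants $d_*$, $\alpha_*$ and $\tau>0$ such that*

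- *(a) $\phi\xrightarrow{P}d_*$;*
- *(b) $\|x_\phi\|\xrightarrow{P}\alpha_*$;*
- *(c) with probability tending to one, $\upsilon(x)\ge\phi+\tau(\|x\|-\|x_\phi\|)^2$ for all $x\in S_x$.*

*Then $\|x_\Phi\|\xrightarrow{P}\alpha_*$.*

In [1], the events on the left of (i) and (ii) are defined by strict inequalities, so the statements above contain the original ones.

### C. Proof

**Lemma II.1.** *Let $X,Y$ be centered Gaussian arrays with covariance matrices $K,L$. Suppose that $D:=L-K$ has nonnegative entries, and that $D_{ab}=0$ whenever $a$ and $b$ lie in the same row, including when $a=b$. Then $M(w+X)\le_{st}M(w+Y)$ for every deterministic array $w$.*

*Proof.* For a positive semidefinite matrix $A$, let $Z_A$ be an array with law $\mathcal N(0,A)$. Write

$$
A\lhd B\quad\text{if}\quad M(w+Z_A)\le_{st}M(w+Z_B)\ \text{ for every }w.
$$

We must show that $K\lhd L$. The relation $\lhd$ is transitive, and for positive semidefinite $R$,

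$$
A\lhd B\ \Longrightarrow\ A+R\lhd B+R. \tag{1}
$$

Indeed, add an independent $Z_R$ to both arrays, condition on it, and absorb it into $w$. It follows that relations can be summed: if $A\lhd B$ and $A'\lhd B'$, then $A+A'\lhd B+A'\lhd B+B'$.

*Step 1: one pair.* If $a,b$ lie in different rows and $\delta\ge0$, we claim that

$$
\delta\,(e_ae_a^T+e_be_b^T)\ \lhd\ \delta\,(e_a+e_b)(e_a+e_b)^T. \tag{2}
$$

The two sides are the covariances of $\xi e_a+\xi'e_b$ and of $\xi e_a+\xi e_b$, where $\xi,\xi'$ are independent $\mathcal N(0,\delta)$ variables.

Fix $w$ and $c$. The condition $M(w+se_a+te_b)>c$ asks each row to contain an entry above $c$. The variable $s$ affects only the row of $a$, and $t$ only the row of $b$. So either the condition fails for all $(s,t)$, or it reads "$s>s_0$ and $t>t_0$" for some $s_0,t_0\in[-\infty,\infty)$. In the first case both probabilities to be compared are zero. In the second, put $p=\mathbb P(\xi>s_0)$ and $q=\mathbb P(\xi>t_0)$. Then

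$$
\mathbb P(\xi>s_0,\ \xi'>t_0)=pq\le\min(p,q)=\mathbb P(\xi>s_0,\ \xi>t_0),
$$

which proves (2).

*Step 2: all pairs.* Fix an integer $N\ge1$. Sum (2), with $\delta=D_{ab}/N$, over the unordered pairs $\{a,b\}$ in different rows. Since $D$ vanishes at all other positions, the result is

$$
\tfrac1NC\ \lhd\ \tfrac1NC+\tfrac1ND, \tag{3}
$$

where $C$ is the diagonal matrix with entries $C_{aa}=\sum_bD_{ab}\ge0$.

*Step 3: cancelling $C$.* For $0\le r\le N$, the matrix $K+\frac rND$ is a convex combination of $K$ and $L$, so it is positive semidefinite. Adding it to (3), as (1) allows, gives

$$
K+\tfrac rND+\tfrac1NC\ \lhd\ K+\tfrac{r+1}ND+\tfrac1NC\qquad(0\le r<N).
$$

By transitivity, $K+\frac1NC\lhd L+\frac1NC$. In other words, for $Z_C$ independent of $X$ and $Y$,

$$
M\big(w+X+N^{-1/2}Z_C\big)\ \le_{st}\ M\big(w+Y+N^{-1/2}Z_C\big).
$$

Let $N\to\infty$. The function $M$ is continuous, and $\le_{st}$ is preserved by limits (Lemma A.1). ∎

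**Proof of Theorem I.1.** Consider the centered Gaussian processes

$$
X_{x,y}=\|x\|_2\,g^Ty+\|y\|_2\,h^Tx,\qquad Y_{x,y}=y^TGx+\gamma\|x\|_2\|y\|_2 .
$$

The difference of their covariances factors:

$$
\mathbb E\,Y_{x,y}Y_{x',y'}-\mathbb E\,X_{x,y}X_{x',y'}
=\big(\|x\|_2\|x'\|_2-x^Tx'\big)\big(\|y\|_2\|y'\|_2-y^Ty'\big).
$$

This is nonnegative by Cauchy–Schwarz, and it is zero when $x=x'$. For finite $1/k$-nets $I_k\subset S_x$ and $J_k\subset S_y$, Lemma II.1 with $w=\psi$ therefore gives

$$
\min_{I_k}\max_{J_k}\,(X+\psi)\ \le_{st}\ \min_{I_k}\max_{J_k}\,(Y+\psi).
$$

For every realization, the two sides converge to $\phi$ and $\tilde\Phi$ as $k\to\infty$ (Lemma A.2). By Lemma A.1, $\phi\le_{st}\tilde\Phi$. ∎

**Proof of (i).** If $\gamma\le0$, then $\tilde\Phi\le\Phi$. Since $\gamma$ is independent of $\Phi$,

$$
\tfrac12\,\mathbb P(\Phi\le c)=\mathbb P(\Phi\le c,\ \gamma\le0)\le\mathbb P(\tilde\Phi\le c)\le\mathbb P(\phi\le c). \qquad∎
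$$

**Proof of (ii).** By the minimax theorem,

$$
-\Phi=\min_{y\in S_y}\max_{x\in S_x}\ \{x^T(-G^T)y-\psi(x,y)\}.
$$

This is a (PO) with the standard Gaussian matrix $-G^T$. Its (AO), formed with the standard Gaussian vectors $-h$ and $-g$, has value

$$
-\max_{y\in S_y}\min_{x\in S_x}\ \{\|x\|_2\,g^Ty+\|y\|_2\,h^Tx+\psi(x,y)\}\ \ge\ -\phi,
$$

because a max-min never exceeds the corresponding min-max. Applying (i) to this pair at level $-c$ gives

$$
\mathbb P(\Phi\ge c)\le2\,\mathbb P(\phi\ge c)\qquad\text{for all }c. \tag{4}
$$

Now add (i) at $c=\mu-t$ and (4) at $c=\mu+t$. ∎

**Proof of (iii).** Fix $\eta>0$ and set

$$
T=\{x\in S_x:\ |\|x\|-\alpha_*|\ge2\eta\},\qquad \delta=\tau\eta^2/2,\qquad c=d_*+\delta .
$$

We must show that $\mathbb P(x_\Phi\in T)\to0$. We may ignore those $n$ for which the compact set $T$ is empty.

Let $\Phi_T$ and $\phi_T$ be the values of the (PO) and the (AO) with $T$ in place of $S_x$. If $x_\Phi\in T$, then $\Phi=\Phi_T$, so either $\Phi\ge c$ or $\Phi_T\le c$. Use (4) for the first event. For the second use (i), which needs no convexity of $T$. This gives

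$$
\mathbb P(x_\Phi\in T)\le2\,\mathbb P(\phi\ge c)+2\,\mathbb P(\phi_T\le c). \tag{5}
$$

Let $\mathcal E$ be the event that $|\phi-d_*|<\delta$, that $|\|x_\phi\|-\alpha_*|\le\eta$, and that the inequality in (c) holds for all $x\in S_x$. By (a)–(c), $\mathbb P(\mathcal E)\to1$. On $\mathcal E$, every $x\in T$ satisfies $|\|x\|-\|x_\phi\||\ge\eta$, and hence

$$
\phi_T\ \ge\ \phi+\tau\eta^2\ =\ \phi+2\delta\ >\ c\ >\ \phi .
$$

The right side of (5) is therefore at most $4(1-\mathbb P(\mathcal E))$, which tends to zero. ∎

### D. Discussion

*1) The role of $C$.* One would like to obtain $Y$ from $X$ by adding a noise with covariance $D$. No such noise exists unless $D=0$, because $D$ has zero diagonal. Step 1 gets around this by borrowing variance on the diagonal and converting it into correlation. The borrowed variance is still there after each conversion, so one amount $C/N$ serves for all $N$ of them.

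*2) Why no analysis is needed.* The matrices $K+\frac rND$ lie on the segment along which the usual proof differentiates. Here each move is an exact inequality between probabilities of the original event. There is no remainder to estimate and no regularity to check, and singular covariances need no separate treatment. The Gaussian density is never used.

## III. Application

The cGMT needs only the case in which covariances within a row are unchanged. One more instance of Step 1 gives Gordon's theorem in general.

**Theorem III.1** (Gordon [2]). *Let $X,Y$ be centered Gaussian arrays with covariance matrices $K,L$, and let $D=L-K$. Suppose that $D_{aa}=0$ for all $a$, that $D_{ab}\le0$ for $a,b$ in the same row, and that $D_{ab}\ge0$ for $a,b$ in different rows. Then for every array $\lambda$,*

$$
\mathbb P\Big(\bigcap_i\bigcup_j\{X_{ij}\ge\lambda_{ij}\}\Big)\le\mathbb P\Big(\bigcap_i\bigcup_j\{Y_{ij}\ge\lambda_{ij}\}\Big).
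$$

*Proof.* Let $a\ne b$ lie in the same row. The set of $(s,t)$ with $M(w+se_a+te_b)\le c$ is empty, the whole plane, or a quadrant $\{s\le s_0,\ t\le t_0\}$. Since $pq\le\min(p,q)$, this set is at least as likely under $(\xi,\xi)$ as under $(\xi,\xi')$. So (2) holds for such a pair with its two sides exchanged.

Sum the appropriate relation, with $\delta=|D_{ab}|/N$, over all unordered pairs of distinct indices. This gives (3), where $C/N$ is now the sum of the left sides. The matrix $C$ is positive semidefinite and does not depend on $N$, which is all that Step 3 uses. Hence $\mathbb P(M(X-\lambda)>c)\le\mathbb P(M(Y-\lambda)>c)$ for every $c$. Let $c\uparrow0$. ∎

With a single column, this is Slepian's inequality [7].

## IV. Related Work and Conclusion

Theorems I.1 and III.1 are due to Gordon [2], [3], as are the two processes in the proof of Theorem I.1 and the factorization of their covariance difference. The idea of combining them with duality is Stojnic's [8]. Theorem II.1 is due to Thrampoulidis, Oymak and Hassibi [1]. Our deductions of (i) and (ii) from the GMT are theirs. The deduction of (iii) is a shortened form of theirs, in the manner of [9, Thm. 6.1].

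Later accounts of the cGMT, such as [10, App. G], take the finite comparison inequality as given, or sketch it from Kahane's inequality [11, App. B]. Guédon and Souli [12] review the proofs of the Slepian and Gordon inequalities by interpolation and differentiation.

The closest precedents for Lemma II.1 come from the theory of positive dependence. Huffer [13] derived Slepian's inequality from the central limit theorem. Block and Sampson [14] and Müller and Scarsini [15] compare normal vectors against supermodular functions by changing one covariance at a time. The indicator of $\{M>c\}$ is not supermodular in general, but it is supermodular in any two entries from different rows, and Step 1 applies their pairwise idea to such entries. Steps 1 and 2 together amount to a case of Harris's correlation inequality [16]. Step 3 adapts the argument behind Rådström's cancellation law for convex sets [17]: iterate a relation that has a common summand, then rescale until the summand disappears.

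We claim no novelty for these devices individually. The contribution is their combination in Lemma II.1, which we have not seen used for the GMT or the cGMT. It replaces the analytic part of the proof by one inequality between two probabilities and a telescoping chain of covariance matrices.

## Appendix: Auxiliary Results

**Lemma A.1.** *If $U_k\to U$ and $V_k\to V$ almost surely, and $U_k\le_{st}V_k$ for all $k$, then $U\le_{st}V$.*

*Proof.* By bounded convergence, $\mathbb P(U>c)\le\mathbb P(V>c)$ whenever $c$ is an atom of neither $U$ nor $V$. This excludes only countably many $c$, and both sides are right-continuous in $c$. ∎

**Lemma A.2.** *Let $I_k\subset S_x$ and $J_k\subset S_y$ be finite $1/k$-nets, and let $F$ be continuous on $S_x\times S_y$. Then $\min_{I_k}\max_{J_k}F\to\min_{S_x}\max_{S_y}F$.*

*Proof.* Let $\pi_k:S_x\to I_k$ and $\rho_k:S_y\to J_k$ send each point to a nearest point of the net, and put $F_k(x,y)=F(\pi_kx,\rho_ky)$. Both maps are onto, so $\min_{I_k}\max_{J_k}F=\min_{S_x}\max_{S_y}F_k$. This differs from $\min_{S_x}\max_{S_y}F$ by at most $\sup|F_k-F|$, which tends to zero by uniform continuity. ∎
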